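\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\CC}{\mathbf{C}}

\begin{document}

\title{Completeness of the St\"ackel construction of finite-gap and algebraic solutions of coupled KdV hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
St\"ackel systems of Benenti type are known to produce solutions of the coupled KdV hierarchies. We prove a converse: a solution of a single flow that is a rational function on a projective variety, and has only movable singularities there, comes from a St\"ackel system. Branching of any order is allowed, and the number of degrees of freedom obeys a sharp bound. As applications we find all algebraic solutions vanishing at infinity, and we determine when branching is unavoidable.
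\end{abstract}

\section{Introduction}

In \cite{BM} B\l aszak and Marciniak obtained solutions of the coupled Korteweg--de Vries (cKdV) hierarchies of Antonowicz and Fordy \cite{AF} from St\"ackel systems of Benenti type. There is one $N$-component hierarchy for each splitting $N=\sigma+\alpha$ with $\sigma\geq1$, $\alpha\geq 0$. Their main result, Theorem 8, gives finite-gap solutions of each of them. At zero energy these become rational for $\sigma\leq2$ and remain implicit for $\sigma>2$. The construction has since been identified with stationary reduction \cite{SBM} and extended to arbitrary spectral polynomials and to a larger family of equations \cite{BKM}. For some of these equations the resulting solutions are dense in the sense of jets \cite{QS}. All these works start from a St\"ackel system or a stationary flow. Here we start from a solution of one flow and show that its singularities can force it to be of St\"ackel type.

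For scalar equations such results go back to the work of Airault, McKean and Moser \cite{AMM} on rational and elliptic KdV solutions; see also \cite{AM,SW}. Gesztesy and Weikard characterized elliptic finite-gap KdV and AKNS potentials by the meromorphy of eigenfunctions \cite{GW1,GW2}, and Weikard \cite{W} treated rational and simply periodic KdV potentials. Krichever and Shiota \cite{KS} proved that abelian solutions of the KP equation are algebro-geometric. These theorems concern functions meromorphic in $x$. For $\sigma\geq3$, however, finite-gap solutions live on strata of Jacobians and have movable branch points \cite{AbF}; see \cite{MMM} for the related Birkhoff strata. A converse of the theorem of \cite{BM} must therefore allow branching. We know of no earlier result of this kind.

Our results hold for every splitting $N=\sigma+\alpha$ and every nontrivial flow.
\begin{itemize}
\item A solution with only movable singularities on a projective variety is a St\"ackel solution (Theorem \ref{main}). The general St\"ackel solution has this property (Proposition \ref{conv}).
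\item Every solution algebraic over elliptic or abelian functions is a St\"ackel solution. So is every solution that is algebraic in $x$ or in $e^{ax}$ and bounded at infinity (Corollary \ref{closed}).
\item The nonzero algebraic solutions whose branches vanish at infinity are exactly the zero-energy solutions of \cite{BM} (Theorem \ref{zero}).
\item For $\sigma\geq3$ the first nontrivial flow has no nonconstant elliptic or abelian solutions, and no nonconstant rational ones bounded at infinity. For $\alpha=0$, such solutions of any flow arise from the cases $N=1,2$ by a polynomial change of the spectral parameter (Theorem \ref{single}).
\end{itemize}
The strategy of confining infinitely many differential polynomials to one finite-dimensional space is taken from the scalar theory \cite{SW,W,KS}. The new ingredient is a bound on their poles that holds at branch points (Proposition \ref{poles}).

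Section 2 recalls the hierarchies and their St\"ackel solutions. Section 3 contains the local analysis, and Section 4 the main theorem. Unbranched solutions are treated in Section 5 and zero-energy solutions in Section 6.

\section{Coupled KdV hierarchies and St\"ackel systems}

We work in a field $F\supset\CC$ with commuting $\CC$-linear derivations $\partial_x,\partial_t$, for example a field of germs of meromorphic functions of $(x,t)$. A \emph{constant} is an element killed by both. For $u=(u_1,\ldots,u_N)\in F^N$ the Antonowicz--Fordy spectral problem is
\begin{equation}
\psi_{xx}=Q\psi,\qquad Q=\lambda^{-\alpha}\Big(\lambda^N-\sum_{i=1}^N u_i\lambda^{N-i}\Big).\label{Q}
\end{equation}
Put
\[
\cI(G)=QG^2-\tfrac12GG_{xx}+\tfrac14G_x^2,\qquad \cL G=2QG_x+Q_xG-\tfrac12G_{xxx},
\]
so that $\cI(G)_x=G\,\cL G$. There is a unique series
\[
P=1+\sum_{j\geq1}q_j\lambda^{-j}\quad\text{with}\quad\cI(P)=\lambda^\sigma ,
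\]
and $\cL P=0$. Each $q_j$ is a differential polynomial in $u$, homogeneous of weight $j$ if $u_i$ has weight $i$ and $\partial_x$ has weight $\sigma/2$. In turn, the $u_i$ are differential polynomials in $q_1,\ldots,q_N$, which are the variables used in \cite{BM}. The $r$-th flow is
\begin{equation}
Q_t=\cL P_r,\qquad P_r=(\lambda^{r-1}P)_+=\lambda^{r-1}+q_1\lambda^{r-2}+\cdots+q_{r-1}.\label{flow}
\end{equation}
Throughout, $r\geq2$ is fixed and ``solution'' refers to this one flow.

Direct expansion shows that the variation $\delta Q=\cL A$, $\delta G=AG_x-A_xG$ gives
\begin{equation}
\delta\,\cI(G)=A\,\cI(G)_x.\label{var}
\end{equation}
The linearization of $\cI$ at $P$ with $Q$ fixed has leading term $2\lambda^\sigma\delta G$, so it is injective on $F((\lambda^{-1}))$. Comparing (\ref{var}) with $\cI(P)_t=0$, we find that every solution satisfies
\begin{equation}
P_t=P_rP_x-P_{r,x}P.\label{univ}
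\end{equation}
This is the universal hierarchy of \cite{AS}.

If $G\in F((\lambda^{-1}))$ and $\cL G=0$, then $\partial_x$ kills the leading coefficient of $G$. Subtracting multiples of $P$ successively, we get $G=SP$ with $S_x=0$.

\begin{definition}
We call $u$ \emph{finite-gap of order $n$} if $\cL U=0$ has a nonzero solution $U\in F[\lambda]$ and $n$ is the least degree of such a solution. We take $U$ monic of degree $n$.
\end{definition}

Let $R$ be a monic polynomial of degree $2n+N$ with constant coefficients. Write $(\lambda^{2n+N}/R)^{1/2}=\sum_l\gamma_l\lambda^{-l}$, with $\gamma_0=1$ and $\gamma_l=0$ for $l<0$. Consider the equations
\begin{equation}
\sum_{i=1}^n\frac{\lambda_i^{n-j}\,d\lambda_i}{2y_i}=\delta_{j1}\,dx+\gamma_{r-j}\,dt,\quad j=1,\ldots,n,\qquad y_i^2=\lambda_i^{-\alpha}R(\lambda_i),\label{abel}
\end{equation}
for pairwise distinct $\lambda_i$ with $\lambda_iR(\lambda_i)\neq0$. The left-hand sides are the differentials $dt_j$ of the times of the Benenti system with separation curve
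\[
\sum_{j=1}^nH_j\lambda^{n-j}=\lambda^{-\alpha}\mu^2-R(\lambda),
\]
on the level $H_j=0$. Theorem 8 of \cite{BM} concerns $R=\lambda^{2n+N}+\lambda^\beta\sum_ja_j\lambda^{n-j}$. The next statement is essentially known \cite{BM,SBM,BKM}. We prove it in the form needed below.

\begin{proposition}\label{stackel}
(i) If $u$ is a finite-gap solution of order $n$, then $R=\lambda^\alpha\cI(U)$ has constant coefficients and the roots $\lambda_i$ of $U$ satisfy (\ref{abel}).

(ii) If the $\lambda_i$ satisfy (\ref{abel}) and $U=\prod_i(\lambda-\lambda_i)$, then the equation $\cI(U)=\lambda^{-\alpha}R$ defines a potential $Q$ of the form (\ref{Q}), and $Q$ is a finite-gap solution of (\ref{flow}).
\end{proposition}

\begin{proof}
(i) Write $U=SP$ with $S_x=0$. By (\ref{univ}), $U_t-P_rU_x+P_{r,x}U=S_tP$. This is a polynomial of degree less than $n$ killed by $\cL$, hence zero. So $S_t=0$, and $R=\lambda^NS^2$ has constant coefficients.

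If $\lambda_{i,x}=0$, the minimal polynomial $f$ of $\lambda_i$ over $F$ has $f_x=0$, and $\cL(U/f)=0$ contradicts minimality. Hence $\lambda_iR(\lambda_i)\neq0$. Put $y_i=-\frac12U_x(\lambda_i)$ and $\Delta_i=U_\lambda(\lambda_i)$. Then $y_i^2=\lambda_i^{-\alpha}R(\lambda_i)\neq0$, and differentiating $U(\lambda_i)=0$ gives
\begin{equation}
\Delta_i\lambda_{i,x}=2y_i,\qquad\Delta_i\lambda_{i,t}=2y_iP_r(\lambda_i).\label{dub}
\end{equation}
In particular the roots are simple. Since $P_r=\lambda^{r-1}U/S+O(\lambda^{-1})$, the residue theorem gives $\sum_i\lambda_i^{n-j}P_r(\lambda_i)/\Delta_i=\gamma_{r-j}$, and likewise $\sum_i\lambda_i^{n-j}/\Delta_i=\delta_{j1}$. Thus (\ref{dub}) is equivalent to (\ref{abel}).

(ii) The first equation of (\ref{dub}) holds, so $M=\lambda^{-\alpha}R+\frac12UU_{xx}-\frac14U_x^2$ vanishes at each $\lambda_i$. So does $M_x=\frac12UU_{xxx}$. Differentiating $M(\lambda_i)=0$ and using $\lambda_{i,x}\neq0$, we get $M_\lambda(\lambda_i)=0$. Hence $Q=M/U^2$ has the form (\ref{Q}), and $P=U/S$ with $S=(R/\lambda^N)^{1/2}$. Now the second equation of (\ref{dub}) holds too. It says that $U_t$ and $P_rU_x-P_{r,x}U$, both of degree less than $n$, agree at every $\lambda_i$. They are therefore equal, and (\ref{var}) gives $(Q_t-\cL P_r)U^2=0$.
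\end{proof}

Accordingly, finite-gap solutions will also be called \emph{St\"ackel solutions}. Those of order $0$ are the constants.

\section{Movable singularities}

Let $K\supset\CC$ be a subfield of $F$ that is killed by $\partial_x$, preserved by $\partial_t$ and algebraically closed in $F$. Typically $K$ is $\CC$ or a field of functions of $t$. Suppose that $F$ is the function field of a normal projective variety $Y$ over $K$. A prime divisor $Z\subset Y$ has a local ring $\cO_Z$ and an order function $v=v_Z$.

\begin{definition}
The divisor $Z$ is \emph{singular} for $u$ if some $\partial_x^lu_i$, $l\geq0$, has a pole along $Z$. It is \emph{movable of index $m\geq1$} if $v(f_x)\geq1-m$ for all $f\in\cO_Z$, with equality for some $f=\eta$ such that $v(\eta)=1$.
\end{definition}

Movability means that the $x$-trajectories reach $Z$ transversally at a finite value $x_0$ of $x$, with $x-x_0\sim\eta^m$. The following lemma makes this precise.

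\begin{lemma}\label{local}
Let $Z$ be movable of index $m$. The completion of $F$ at $Z$ is $\hat F=C((\eta))$, where $C$ is the kernel of $\partial_x$ in $\hat F$. There is $\xi\in\hat F$ with $\xi_x=1$ and $v(\xi)=m$. The element $c=-\xi_t$ lies in $C$, and $D=\partial_t+c\,\partial_x$ commutes with $\partial_x$. If $v$ is extended to $\hat F(\lambda)\subset C(\lambda)((\eta))$ as the order in $\eta$, then
\begin{equation}
v(Df)\geq v(f)\ \text{ for all }f,\qquad v(f_x)=v(f)-m\ \text{ if }v(f)<0.\label{ord}
\end{equation}
\end{lemma}

\begin{proof}
The ring $\cO_Z$ is a localization of a finitely generated $K$-algebra. So both derivations lower orders by a bounded amount and extend continuously to $\hat F$. The derivation $\delta=\eta_x^{-1}\partial_x$ preserves the completed local ring, and $\delta\eta=1$. The map $f\mapsto\sum_l(-\eta)^l\delta^lf/l!$ is a homomorphism of this ring onto $\ker\delta$ with kernel $(\eta)$. Hence $\hat F=C((\eta))$ and $\partial_x=\eta_x\,d/d\eta$.

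Since $v(1/\eta_x)=m-1\geq0$, termwise integration gives $\xi=\sum_{l\geq m}\xi_l\eta^l$ with $\xi_m\neq0$. From $\xi_{tx}=0$ we get $c\in C$. Thus $D$ commutes with $\partial_x$ and preserves $C$. Finally,
\[
0=D\xi=\sum_{l\geq m}(D\xi_l)\eta^l+\frac{d\xi}{d\eta}\,D\eta
\]
shows that $v(D\eta)\geq1$. Both parts of (\ref{ord}) follow.
\end{proof}

The $q_j$ contain more and more derivatives of $u$, so one would expect the orders of their poles to grow with $j$. On a solution this does not happen.

\begin{proposition}\label{poles}
If $u$ solves (\ref{flow}) and $Z$ is movable, then for every $j$
\[
v(q_j)\geq\min\{0,v(q_1),\ldots,v(q_{r-1})\}.
\]
\end{proposition}

\begin{proof}
Put $A=P_r+c$. The order of a polynomial in $\lambda^{\pm1}$ is the least order of its coefficients, so the right-hand side above equals $v(A)\leq0$. Equations (\ref{flow}) and (\ref{univ}) become
\begin{equation}
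DQ=\cL A,\qquad DP=AP_x-A_xP.\label{moving}
\end{equation}
Let $E$ be the vector space over $\hat F(\lambda)$ with basis $\psi,\psi'$. Extend $\partial_x$ and $D$ to $E$ by the Leibniz rule and
\begin{align*}
\partial_x\psi&=\psi', & D\psi&=A\psi'-\tfrac12A_x\psi,\\
\partial_x\psi'&=Q\psi, & D\psi'&=\partial_xD\psi=\tfrac12A_x\psi'+(AQ-\tfrac12A_{xx})\psi.
\end{align*}
Using only $\partial_x^2\psi=Q\psi$ and the formula for $D\psi$, one finds
\begin{equation}
D\partial_x^2\psi-\partial_x^2D\psi=\big(DQ-2QA_x-AQ_x+\tfrac12A_{xxx}\big)\psi.\label{comm}
\end{equation}
By (\ref{moving}), $D$ and $\partial_x$ commute on $E$.

\emph{Step 1: for every $l\geq0$, the $\psi'$-component of $D^l\psi$ has order at least $v(A)$.} We exchange the roles of the two variables. Put
\[
B=\frac1A,\qquad\tilde\partial=\partial_x-\frac{A_x}{2A},\qquad\tilde D=D-\frac{DA}{2A}.
\]
The operators $\tilde\partial$ and $\tilde D$ commute and obey the same Leibniz rules as $\partial_x$ and $D$. The $\psi'$-component of $\tilde D\psi$ is $A$, and that of $\tilde D^2\psi$ is $DA-2A\frac{DA}{2A}=0$. Hence, for some $T\in\hat F(\lambda)$,
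\[
\tilde D^2\psi=T\psi,\qquad\tilde\partial\psi=B\,\tilde D\psi-\tfrac12(DB)\psi.
\]
These equations have the same form as the original ones, so the computation (\ref{comm}) yields
\[
T_x=2T\,DB+B\,DT-\tfrac12D^3B.
\]
Here $v(B)\geq0$. If $v(T)<0$, then by (\ref{ord}) the left side has order $v(T)-m$ and the right side has order at least $v(T)$, which is impossible. So $T$ lies in the ring $\cO=\{f\in\hat F(\lambda):v(f)\geq0\}$. By (\ref{ord}) we also have $D\cO\subset\cO$ and $DA/A\in\cO$. Therefore $\cO\psi+\cO\tilde D\psi$ is stable under $D$. The $\psi'$-components of its elements lie in $A\cO$, which proves the claim.

\emph{Step 2: $P$ is a limit of combinations of these components.} Put $\zeta=\lambda^{-1/2}$ and extend scalars to $\hat F((\zeta))$. Define a linear operator $J$ by
\[
J\psi=\zeta^\sigma\big(P\psi'-\tfrac12P_x\psi\big),\qquad J\psi'=\zeta^\sigma\big(\tfrac12P_x\psi'+(PQ-\tfrac12P_{xx})\psi\big).
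\]
Then $J^2=\zeta^{2\sigma}\cI(P)=1$, and $J$ commutes with $\partial_x$ because $\cL P=0$. Moreover $[D,J]\psi=\zeta^\sigma(G\psi'-\frac12G_x\psi)$, where $G=DP-AP_x+A_xP=0$. Applying $\partial_x$ gives $[D,J]\psi'=0$. So $J$ commutes with $D$.

Let $\Lambda$ be the $\hat F[[\zeta]]$-module with basis $\psi,\zeta^\sigma\psi'$, and let $\theta=\zeta^{\sigma+2r-2}D$. Both $J$ and $\theta$ preserve $\Lambda$. On $\Lambda/\zeta\Lambda$ both induce the $\hat F$-linear map that interchanges the two basis vectors. Hence $\nu=J\theta-1$ maps $\Lambda$ into $\zeta\Lambda$. It commutes with $J$ and $\zeta$, so power series in $\nu$ with complex coefficients converge $\zeta$-adically on $\Lambda$. From $\theta=J(1+\nu)$ and $\theta^2=(1+\nu)^2$ we obtain
\[
J=\theta\sum_{l\geq0}\binom{-1/2}{l}(\theta^2-1)^l.
\]
Apply this to $\psi$ and take $\psi'$-components. We see that $\zeta^\sigma P$ is a $\zeta$-adic limit of $\CC[\zeta]$-linear combinations of the $\psi'$-components of the $D^l\psi$. These components are Laurent polynomials in $\lambda$, and by Step 1 their coefficients have order at least $v(A)$. Each $q_j$ is thus a finite $\CC$-linear combination of elements of order at least $v(A)$.
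\end{proof}

\section{Completeness of the St\"ackel solutions}

Let $\Theta$ be the least effective divisor on $Y$ that bounds the poles of $q_1,\ldots,q_{r-1}$. For $r=2$ it is the polar divisor of $u_1=2q_1$. Let $H^0(\Theta)$ be the space of elements of $F$ with poles bounded by $\Theta$. Since $Y$ is normal and projective, $d=\dim_KH^0(\Theta)$ is finite, and $H^0(0)=K$. We can now state the main result.

\begin{theorem}\label{main}
Let $u\in F^N$ solve the $r$-th flow (\ref{flow}), $r\geq2$. Suppose that every prime divisor of $Y$ that is singular for $u$ is movable. Then all $q_j$ belong to $H^0(\Theta)$, and $u$ is a St\"ackel solution of order
\begin{equation}
n\leq N(d-1).\label{bound}
\end{equation}
\end{theorem}

\begin{proof}
The $q_j$ are regular along nonsingular divisors. Along singular ones Proposition \ref{poles} applies. Hence $q_j\in H^0(\Theta)$.

Let $S=\sum_{l=-N}^{N(d-1)}s_l\lambda^l$ with $s_l\in K$. All coefficients of $SP$ lie in $H^0(\Theta)$. The vanishing of those at $\lambda^{-1},\ldots,\lambda^{-N}$ amounts to $Nd$ linear equations in $Nd+1$ unknowns, so it holds for some $S\neq0$. The leading coefficient of $SP$ is not among the vanishing ones. Hence $U=(SP)_+$ is a nonzero polynomial of degree at most $N(d-1)$, and $SP-U=O(\lambda^{-N-1})$. The polynomial $\lambda^\alpha\cL U=-\lambda^\alpha\cL(SP-U)$ is then $O(\lambda^{-1})$, so it is zero.
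\end{proof}

The hypothesis is satisfied by the general solution of the St\"ackel system.

\begin{proposition}\label{conv}
Let $n\geq1$, and let $R\in\CC[\lambda]$ be monic of degree $2n+N$ with simple nonzero roots. Let $\Gamma$ be the smooth projective curve $y^2=\lambda^{-\alpha}R(\lambda)$. Let $F$ be the function field of its symmetric power $\Gamma^{(n)}$, with the derivations given by (\ref{abel}). Then the solution of Proposition \ref{stackel}(ii) satisfies the hypothesis of Theorem \ref{main} on the normalization $Y$ of the image of $\Gamma^{(n)}$ in the Jacobian of $\Gamma$.
\end{proposition}

\begin{proof}
The forms in (\ref{abel}) are closed, so the derivations commute. The genus of $\Gamma$ is at least $n$, so $\Gamma^{(n)}\to Y$ is a birational morphism. It contracts the divisor formed by the $n$-tuples that contain a fibre of $\lambda$. It suffices to examine the other prime divisors of $\Gamma^{(n)}$.

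Along $\lambda_1=\infty$ a local parameter is $\eta=\lambda_1^{-1/2}$ for odd $\sigma$ and $\eta=\lambda_1^{-1}$ for even $\sigma$. By (\ref{dub}), $\lambda_{1,x}\sim\pm2\lambda_1^{1+\sigma/2}$ and the other $\lambda_{i,x}$ are regular. Such a divisor is therefore movable of index
\begin{equation}
h=\sigma/\gcd(2,\sigma).\label{h}
\end{equation}
If $\alpha>0$, then along $\lambda_1=0$ we have $\lambda_{1,x}\asymp\lambda_1^{-\alpha/2}$ and the other $\lambda_{i,x}$ are regular. These divisors are movable as well.

Along each remaining divisor the forms in (\ref{abel}) are regular. Their exterior product is a nonzero constant times $\prod_{i<j}(\lambda_i-\lambda_j)\bigwedge_id\lambda_i/y_i$, which does not vanish there. (On the diagonal, use $(\lambda_1-\lambda_2)\,d\lambda_1\wedge d\lambda_2=d(\lambda_1+\lambda_2)\wedge d(\lambda_1\lambda_2)$.) So $\partial_x$ is regular. The coefficients of $U$ are regular too, hence so are the $q_j$, the $u_i$ and their $x$-derivatives. These divisors are not singular.
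\end{proof}

In several familiar classes of functions movability is automatic. Let $K_0$ be the field of germs of meromorphic functions of $t$.

\begin{corollary}\label{closed}
A solution $u(x,t)$ of (\ref{flow}) is a St\"ackel solution in each of the following cases.
\begin{enumerate}
\item[(a)] It is algebraic over $K_0(x)$, and all its branches are finite at $x=\infty$.
\item[(b)] It is algebraic over $K_0(e^{ax})$, $a\in\CC\setminus\{0\}$, and all its branches are finite at $e^{ax}=0$ and at $e^{ax}=\infty$.
\item[(c)] It is algebraic over the field generated by $K_0$ and the functions $f(xa+b)$, $f\in\CC(X)$, where $X$ is a complex abelian variety in which the line $x\mapsto xa+b$ is Zariski dense. This includes elliptic functions of $x$.
\end{enumerate}
\end{corollary}

\begin{proof}
The base field $F_0$ is the function field of $Y_0=\mathbf{P}^1$ or $Y_0=X$ over $K_0$, and $\partial_x$ is a regular vector field on $Y_0$. Let $F=F_0(u)$, let $K$ be the algebraic closure of $K_0$ in $F$, and let $Y$ be the normalization of $Y_0$ in $F$.

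At the points named in (a) and (b) the field $\partial_x$ vanishes, so it is regular at the points of $Y$ above them. Since $u$ is regular there, these points are not singular.

The field $\partial_x$ is tangent to no other prime divisor $Z_0$ of $Y_0$. This is clear in (a) and (b). In (c), tangency would put $a$ in the Lie algebra of the stabilizer of $Z_0$. The identity component of this stabilizer is a proper abelian subvariety, necessarily defined over $\CC$, contrary to density. So $f_x$ is a unit for a local equation $f$ of $Z_0$, and the completion of $F_0$ is $C_0((f))$ with $\partial_x=f_x\,d/df$. At a divisor $Z$ above $Z_0$ with ramification index $m$, the completion is $C((\eta))$ with $C/C_0$ finite and $\eta^m/f\in C$. Thus $Z$ is movable of index $m$, and Theorem \ref{main} applies.
\end{proof}

\textbf{Example 1.} The bound (\ref{bound}) is attained for every $N$. Take $\alpha=0$ and $Q=\lambda^N+2\wp(x)$. The identity $\wp'''=12\wp\wp'$ gives $\cL(\lambda^N-\wp)=0$, and $P_{N+1}=\lambda^N-\wp$. So $Q$ is a stationary solution of the flow $r=N+1$. On the elliptic curve, $\Theta$ is twice the origin and $d=2$. The operator $\cL$ preserves each space $\lambda^iF[\lambda^N]$, so the order is a positive multiple of $N$. Hence it equals $N=N(d-1)$.

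\medskip
\textbf{Example 2.} Movability cannot be dropped. For $N=1$, $r=2$, the flow is $q_{1,t}=\frac14q_{1,xxx}+3q_1q_{1,x}$. It has the solution $q_1=-x/(3t)$, whose pole at $x=\infty$ is not movable. Here $q_j$ is a polynomial of degree exactly $j$ in $x$. For a St\"ackel solution the coefficients of $P=U/S$ span a finite-dimensional space over the constants, so this solution is not one.

\section{Unbranched solutions}

By the proof of Proposition \ref{conv}, the general St\"ackel solution has singularities of the index $h$ defined in (\ref{h}). Note that $h\geq2$ exactly when $\sigma\geq3$. We now ask which special solutions avoid branching.

\begin{theorem}\label{single}
In the situation of Theorem \ref{main}, suppose that all singular divisors have index $1$.
\begin{enumerate}
\item[(i)] If $r\leq h$, then $u$ is constant.
\item[(ii)] If $\alpha=0$, there is a monic polynomial $z(\lambda)$ with constant coefficients, of degree $N$ or $N/2$, such that $Q=z-w_1$ or $Q=z^2-w_1z-w_2$ with $w_i\in F$. With $z$ as the spectral parameter, this is a finite-gap potential with one or two components.
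\end{enumerate}
\end{theorem}

The theorem applies to the solutions in Corollary \ref{closed} that lie in the base field itself. These are the elliptic and abelian solutions, and the rational and trigonometric ones bounded at infinity. The restriction in (i) is sharp: for odd $N$, Example 1 has $r=h+1$, and Example 4 below does the same for every splitting.

\medskip
\begin{proof}
Choose a $K$-linear map $\ell:F\to K$ with $\ell(1)=1$, and apply it to series coefficientwise. Put $\rho=(\ell Q)^{1/(2\sigma)}=\lambda^{1/2}+\cdots$. This series has coefficients in $K$, and $F((\lambda^{-1/2}))=F((\rho^{-1}))$. Let $\tau$ be the continuous $F$-automorphism $\rho\mapsto e^{2\pi i/\sigma}\rho$. It fixes $\rho^\sigma$ and commutes with $\ell$. We claim that
\begin{equation}
\tau Q=Q.\label{tau}
\end{equation}

Fix a singular divisor. By Lemma \ref{local}, $\hat F=C((\xi))$ and $\partial_x=d/d\xi$. Let $U$ and $R$ be as in Proposition \ref{stackel}. Put $s=-v(U)\geq0$ and $y=(\lambda^{-\alpha}R)^{1/2}$. The relation $\cI(U)=y^2$ says that $Q=\omega_x+\omega^2$, where
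\[
\omega=\frac{U_x}{2U}+\frac yU=-\frac s{2\xi}+O(1).
\]
Hence
\[
Q=\frac{s(s+2)}{4\xi^2}+\sum_{i\geq1}a_i(\lambda)\xi^{i-2},
\]
and $\psi_{xx}=Q\psi$ has the formal solution $\exp\int\omega=\xi^{-s/2}\sum_{l\geq0}\psi_l\xi^l$ with $\psi_0=1$. The Frobenius recursion reads $l(l-s-1)\psi_l=\sum_{i=1}^la_i\psi_{l-i}$. It is solvable exactly when the right side vanishes at $l=s+1$. This is a condition $\Phi(a_1,\ldots,a_{s+1})=0$. The polynomial $\Phi$ has rational coefficients, is homogeneous of weight $s+1$ when $a_i$ has weight $i$, and contains the monomial $a_1^{s+1}$.

To find the roots of $\Phi(a_1,1,0,\ldots,0)$, take $a_2=1$ and $a_3=a_4=\cdots=0$, and write $\psi=\xi^{-s/2}e^\xi\sum_lf_l\xi^l$ with $f_0=1$. The recursion becomes
\[
(l+1)(l-s)f_{l+1}=(a_1+s-2l)f_l.
\]
It is solvable exactly for $a_1=-s,-s+2,\ldots,s$. So all $s+1$ roots are simple.

Return to $Q$ and put $b_i=a_i\rho^{-i\sigma}$. Then $\Phi(b_1,\ldots,b_{s+1})=0$, and $b_2-1,b_3,\ldots$ have negative degree in $\rho$. By Hensel's lemma, $b_1$ is a power series with rational coefficients in $b_2-1,b_3,\ldots,b_{s+1}$. (For $s=0$ we simply have $b_1=0$.) Suppose that $Q-\tau Q$ is nonzero, with leading term $f\rho^e$. For $i\geq2$ the series $b_i-\tau b_i$ has degree at most $e-2\sigma$. The same then holds for $i=1$, so $a_1-\tau a_1$ has degree at most $e-\sigma$. Thus $f$ has no pole along the divisor.

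Since $f$ is a $K$-linear combination of $1,u_1,\ldots,u_N$, it has no poles along nonsingular divisors either. So $f\in K$. But $\ell(Q-\tau Q)=0$ gives $f=\ell f=0$. This contradiction proves (\ref{tau}).

(i) A nonzero $\tau$-invariant Laurent polynomial in $\lambda$ has degree divisible by $h$. Applying this to $Q-\ell Q$, we get $u_1,\ldots,u_{h-1}\in K$, and hence $q_1,\ldots,q_{h-1}\in K$. If $r\leq h$, then $\Theta=0$, and (\ref{bound}) gives $n=0$.

(ii) Expand $Q$ in a $K$-basis of the span of $1,u_1,\ldots,u_N$. The coordinates are $\tau$-invariant elements of $K[\lambda]$, and at least one has degree $N$. We use the polynomial form of L\"uroth's theorem \cite[Ch.~1]{Sch}: a field between $K$ and $K(\lambda)$ that contains a nonconstant polynomial equals $K(z)$ for a polynomial $z$. Apply it to the field generated by the coordinates, and take $z$ monic with $z(0)=0$. As $K(z)\cap K[\lambda]=K[z]$, we have $Q\in F[z]$. So $\deg z$ divides $N$. Since $\tau z=z$, it is also a multiple of $h$, and hence equals $N$ or $N/2$.

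Write $U=\sum_{i<\deg z}\lambda^iU_i(z)$. Each $U_i(z)$ is killed by $\cL$, so $U=U_0(z)$ by minimality. This is the finite-gap property with respect to $z$. Finally, $R=\cI(U)$ is a monic polynomial in $z$, of degree $p$ say. Then $z$ is $(R^{1/p})_+$ with its constant term removed, so it has constant coefficients.
\end{proof}

\section{Zero-energy solutions}

For $R=\lambda^{2n+N}$ the equations (\ref{abel}) integrate to
\begin{equation}
\frac1{2-2j-\sigma}\sum_{i=1}^n\lambda_i^{1-j-\sigma/2}=\delta_{j1}x+\delta_{jr}t+c_j,\qquad j=1,\ldots,n,\label{ze}
\end{equation}
with $c_j\in\CC$ and a fixed choice of each $\lambda_i^{1/2}$. In this case $P=\prod_i(1-\lambda_i/\lambda)$. These are the \emph{zero-energy solutions} of \cite[Corollary 10]{BM}. We allow all $n\geq1$; for $n<r$ they do not depend on $t$.

\begin{theorem}\label{zero}
For a nonzero solution $u(x,t)$ of (\ref{flow}) the following are equivalent:
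\begin{enumerate}
\item[(i)] $u$ is algebraic over $K_0(x)$ and all its branches vanish at $x=\infty$;
\item[(ii)] $u$ is a zero-energy solution.
\end{enumerate}
For such solutions $u_{\sigma+1}=\cdots=u_N=0$.
\end{theorem}

\begin{proof}
Assume (i), and take $Y$ as in Corollary \ref{closed}. At a point over $x=\infty$ each $u_i$ has order at least $1$, and $\partial_x$ raises orders by at least $1$. A monomial in $q_j$ with $a$ factors and $b$ differentiations satisfies $j\leq N(a+b)$. Hence $q_j$ vanishes there to order at least $j/N$. All $q_j$ lie in the finite-dimensional space $H^0(\Theta)$, whose nonzero elements have bounded order. So only finitely many $q_j$ are nonzero. Let $q_n$ be the last one.

Then $U=\lambda^nP$ is a polynomial with $\cL U=0$, $R=\lambda^{2n+N}$ and $U(0)\neq0$. The proof of Proposition \ref{stackel}(i) used minimality only to get $S_t=0$ and $\lambda_iR(\lambda_i)\neq0$, and both are evident here. So the roots of $U$ satisfy (\ref{abel}), which gives (ii). Also
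\[
Q=\big(\lambda^{2n+\sigma}+\tfrac12UU_{xx}-\tfrac14U_x^2\big)/U^2
\]
is regular at $\lambda=0$, which gives the last assertion.

Assume (ii). The Jacobian of (\ref{ze}) does not vanish, since the $\lambda_i$ are distinct and nonzero. So the $\lambda_i^{1/2}$ are algebraic over $\CC(x,t)$. Let $v$ be any valuation over $x=\infty$ of the field they generate over $K_0(x)$. Put
\[
I=\{i:v(\lambda_i)>0\},\qquad p=|I|,\qquad s_j=\sum_{i\in I}\lambda_i^{1-j-\sigma/2}.
\]
The terms of (\ref{ze}) with $i\notin I$ have nonnegative order. Hence $v(s_1)<0$, while $v(s_j)\geq0$ for $2\leq j\leq n$. Write $\prod_{i\in I}(\lambda-\lambda_i)=\lambda^p+f_1\lambda^{p-1}+\cdots+f_p$. Then all $v(f_l)\geq0$, and
\[
s_1+f_1s_2+\cdots+f_ps_{p+1}=0.
\]
This is impossible if $p<n$. So all $\lambda_i$ vanish at $v$, and therefore so do the $q_j$ and the $u_i$.
\end{proof}

We can now say exactly when such a solution is rational, which refines \cite[Remark 11]{BM}.

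\begin{corollary}\label{rat}
Let $u\neq0$ be a solution of (\ref{flow}) that is rational in $x$ and vanishes at infinity. Then $Q$ is obtained by the substitution $z=\lambda^h$ from a zero-energy potential with spectral parameter $z$ and $\alpha=0$. That potential has one component if $\sigma$ is odd and two if $\sigma$ is even. If $r-1=h(r'-1)$ for an integer $r'$, it solves the $r'$-th flow of its own hierarchy. If $h$ does not divide $r-1$, then $u_t=0$.
\end{corollary}

\begin{proof}
In the proof of Theorem \ref{single}, let $\ell$ extend evaluation at $x=\infty$. Then $\rho=\lambda^{1/2}$. By (\ref{tau}) and Theorem \ref{zero}, $Q$ is a polynomial of degree $\sigma/h$ in $z$. By uniqueness, $P$ is also the series attached to this potential with parameter $z$. It terminates, so the potential is of zero-energy type. Write $r-1=h(r'-1)+e$ with $0\leq e<h$. Then (\ref{flow}) reads $Q_t=\lambda^e\cL(z^{r'-1}P)_+$. For $e=0$ this is the $r'$-th flow. For $e\neq0$ the two sides involve different powers of $\lambda$, so both vanish.
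\end{proof}

\textbf{Example 3.} Let $N=\sigma=4$ and $n=r=2$, with $c_j=0$. For $s=\lambda_1^{-1}+\lambda_2^{-1}$ the system (\ref{ze}) gives
\[
s^3+12xs-12t=0,\qquad q_1=-\frac{2s}{s^2+4x},\qquad q_2=\frac2{s^2+4x},\qquad q_3=q_4=0.
\]
The poles lie at the branch points of the cubic and have index $h=2$. By Theorem \ref{single}(i), every nonconstant algebraic solution of this flow that is bounded at infinity has a branched singularity.

\medskip
\textbf{Example 4.} For any splitting, $Q=\lambda^\sigma+2/x^2$ has $P=1-x^{-2}\lambda^{-\sigma}$. For even $\sigma$, with $z=\lambda^{\sigma/2}$, the potential $Q=z^2+z/x+3/(4x^2)$ has $P=1-1/(2xz)$. Take the first potential for odd $\sigma$ and the second for even $\sigma$. This gives a zero-energy solution of order $h$ that is stationary for every flow $r>h$. So special constants in (\ref{ze}) do give rational solutions for every $\sigma$, and the threshold in Theorem \ref{single}(i) cannot be raised.

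\section{Conclusions}

For every cKdV hierarchy, the St\"ackel construction accounts for all solutions that have only movable singularities on a projective variety (Theorem \ref{main}). It is enough that one flow holds, and no stationarity is assumed. The zero-energy solutions of \cite{BM} are all the nonzero algebraic solutions vanishing at infinity (Theorem \ref{zero}). Nonconstant unbranched solutions in our class exist exactly for the flows $r>h$ (Theorem \ref{single} and Example 4).

Several questions remain open. We have not classified the algebraic solutions with a branch that is unbounded at infinity, and Example 2 shows that new solutions occur there. Proposition \ref{conv} is proved only for nondegenerate separation curves. The reduction to one or two components in Theorem \ref{single}(ii) is proved for $\alpha=0$; for $\alpha>0$ we have obtained it only for decaying rational solutions.

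\end{document}
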